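\documentclass{amsart}
\usepackage{amssymb}
\title{The Anti-Hasse Principle for Prime Twists Without a Finiteness Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\leg}[2]{\bigl(\frac{#1}{#2}\bigr)}

\begin{document}

\begin{abstract}
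Clark showed that an everywhere locally soluble curve $C_{/\Q}$ with a suitable involution $\iota$ has a positive density of prime twists violating the Hasse principle, provided $(C/\iota)(\Q)$ is finite. We remove this proviso whenever $C/\iota$ has positive genus or $C$ has genus at least $11$. In the first case only $O(X^{1-c/\log\log X})$ of the twists up to $X$ have a rational point, so almost all locally soluble prime twists violate the Hasse principle. For the remaining curves of genus at least two we obtain Clark's conclusion after one fixed twist.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some motivation}
Curves in this paper are smooth, projective and geometrically integral. A curve over $\Q$ \emph{violates the Hasse principle} if it has a point over every completion of $\Q$ and none over $\Q$. Given a curve $C_{/\Q}$ of genus $g$ and a $\Q$-rational involution $\iota$, write $C_d$ for the twist of $C$ by $\iota$ and $\Q(\sqrt d)/\Q$. Clark's ``anti-Hasse principle'' \cite[Thm.~2]{Clark} has four hypotheses:
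\begin{itemize}
\item[(i)] $\iota$ fixes no point of $C(\Q)$;
\item[(ii)] $\iota$ fixes some point of $C(\overline\Q)$;
\item[(iii)] $C$ has points everywhere locally;
\item[(iv)] $(C/\iota)(\Q)$ is finite.
\end{itemize}
Its conclusion is that $C_p$ violates the Hasse principle for a positive density of primes $p\equiv1\pmod 4$.

Hypothesis (iv) supplies the whole global part of the proof: together with (i), it leaves only finitely many twists with rational points. It also excludes every hyperelliptic involution, and every involution whose quotient is an elliptic curve of positive rank. In those cases infinitely many twists do have rational points, and one must show that the primes largely avoid them. That is our aim here.

\subsection{Statements of the main results}
We begin with the motivating example. Let $C(N,p)$ be the twist of $X_0(N)$ by $w_N$ and $\Q(\sqrt p)/\Q$. Theorem 1 of \cite{Clark} treats squarefree $N$ with $131<N\ne163$.

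\begin{thm}\label{MOD}
Let $N\notin\{23,26,29,31,41\}$ be squarefree, with $X_0(N)$ of genus at least two. The primes $p\equiv 1\pmod 4$ for which $C(N,p)$ violates the Hasse principle have positive lower density if and only if $N\notin\{43,67,163\}$.
\end{thm}

The levels gained beyond the reach of (iv) are $35$, $37$, $39$, $47$, $53$, $59$, $61$, $65$, $71$, $79$, $83$, $89$, $101$ and $131$ (see \cite{Ogg}, \cite{Bars}). Our general criterion is the following.

\begin{thm}\label{MAIN}
Let $(C,\iota)$ satisfy (i), (ii) and (iii). Suppose that $C/\iota$ has positive genus or that $g\ge 11$. Then the primes $p\equiv 1\pmod 4$ for which $C_p$ violates the Hasse principle have positive lower density.
\end{thm}

In both cases we prove more. Let $\LL$ be the set of primes $p$ such that $C_p$ has points everywhere locally. Under (ii) and (iii) it has a positive density (Lemma \ref{LOCAL}). Call a set of integers, or of ideals of a number field, \emph{sparse} if for some $c>0$ the number of its members of absolute value, or norm, at most $X$ is
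\[O\bigl(X^{1-c/\log\log X}\bigr).\]
This is $o(X/(\log X)^A)$ for every $A$, so a sparse set of primes has density zero among the primes.

\begin{thm}\label{ELL}
Suppose that $C/\iota$ has positive genus. Then the set of squarefree $d$ for which $C_d$ has a rational point not fixed by $\iota$ is sparse. In particular, under (i), $C_p$ violates the Hasse principle for all $p\in\LL$ outside a sparse set.
\end{thm}

If (iii) holds and $C/\iota$ has genus zero, then $C/\iota\cong\PP^1$. So $C_d$ has a model $dy^2=F(x,z)$, with $F\in\Z[x,z]$ a separable form of degree $2g+2$.

\begin{thm}\label{HYP}
Suppose that (i)--(iii) hold, that $C/\iota$ has genus zero and that $g\ge2$. Let $\mathcal R\subset\LL$ be the set of primes $p$ with $C_p(\Q)\neq\emptyset$.
\begin{itemize}
\item[(a)] If every irreducible factor of $F$ has degree at most $2g-2$, then $\mathcal R$ is sparse.
\item[(b)] For any $F$, the relative upper density of $\mathcal R$ in $\LL$ is at most $1216(g+1)2^{-g}$.
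\end{itemize}
\end{thm}

\noindent Remark 1.1: One would like to replace (iv) by the condition $g\geq 2$. We fall short of this. The cases left open are the hyperelliptic involutions with $2\le g\le 10$ for which $F$ has an irreducible factor of degree at least $2g-1$. For these we can prove the conclusion only after replacing $C$ by a twist:

\begin{thm}\label{TWIST}
Suppose that (i)--(iii) hold and $g\ge2$, and let $\epsilon>0$. There is a squarefree $d_0>0$ with the following properties. The curve $C_{d_0}$ has points everywhere locally. Among the primes $p$ for which $C_{d_0p}$ has points everywhere locally, those with $C_{d_0p}(\Q)\ne\emptyset$ have relative upper density less than $\epsilon$.
\end{thm}

All of these results are unconditional. They are proved in \S2. In \S3 we give two further applications and discuss what remains.

\subsection{Connections with earlier work}
Ozman \cite{Ozman} studied local points and Hasse principle violations on the twists of $X_0(N)$. Clark and Stankewicz \cite{CS} weakened (iii), but kept (iv). For hyperelliptic curves with $g\ge3$, Granville \cite{Granville} deduced from the $abc$ conjecture a power saving for the number of twists with nontrivial points, and Clark and Watson \cite{CW} used this to remove (iv) conditionally.

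The closest unconditional result is that of Barcau and Turcas \cite{BT}. For any curve of genus at least two, they show that only $O(X/(\log X)^\delta)$ quadratic fields of discriminant up to $X$ give a new point, for some unspecified $\delta>0$. This leaves open that every prime does so. Their proof uses quadratic residue conditions linking the different prime factors of $d$. We use the same conditions in proving Theorem \ref{TWIST}.

For Theorems \ref{ELL} and \ref{HYP} we use conditions at fixed places instead. A rational point on $C_p$ singles out a prime above $p$ in the field of definition of a branch point, and reciprocity confines that prime to few ray classes. When $C/\iota$ is elliptic, we pull back by multiplication by $m$. (Pullbacks by $2$ appear in \cite{BT}; here $m$ grows with $X$.) There are then at least $2^{m^2/2}$ classes, of which only $e^{O(m)}$ are allowed.

When $C/\iota\cong\PP^1$ we use two-cover descent \cite{BS}, and the gain comes from the genus. Playing a small $2$-adic image against a group of order about $2^g$ is an idea of Poonen and Stoll \cite{PS}. They applied it on average over all curves of a given genus, as did Bhargava \cite{Bhargava}. Uniform bounds for such images by means of discs and annuli are due to Stoll \cite{Stoll}. In our setting the curve is fixed, and the equidistribution comes from Chebotarev's theorem.

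\section{Proofs}

\subsection{Local points}
For a finite set $S$ of places of $\Q$ containing $2$ and $\infty$, let $\Q_S$ be the field generated by the square roots of the units of $\Z[1/S]$. For $\gamma\in\Gal(\Q_S/\Q)$, let $\cP_\gamma$ be the set of primes $p\notin S$ with Frobenius $\gamma$. For $v\in S$, the class of $p\in\cP_\gamma$ in $\Q_v^\times/\Q_v^{\times2}$ depends only on $\gamma$, and it is trivial if $\gamma=1$. The next lemma is essentially the local argument of \cite{Clark}.

\begin{lemma}\label{LOCAL}
Let $S$ be sufficiently large. A prime $p\notin S$ lies in $\LL$ if and only if $C_p(\Q_v)\ne\emptyset$ for all $v\in S$ and $\iota$ fixes a point of $C(\Q_p)$. Hence each $\LL\cap\cP_\gamma$ has a density. Under (ii) and (iii), this density is positive for $\gamma=1$.
\end{lemma}

\begin{proof}
Take $S$ to contain all primes up to $4g^2$, and so large that $(C,\iota)$ has a smooth model over $\Z[1/S]$ with finite \'etale fixed scheme. At primes outside $S\cup\{p\}$ the curve $C_p$ has good reduction, so it has points by the Weil bound and Hensel's lemma.

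A point of $C_p(\Q_p)$ is a point $P\in C(\Q_p(\sqrt p))$ whose conjugate is $\iota P$. The extension is ramified, so $P$ reduces to an $\F_p$-rational fixed point, which lifts to a fixed point over $\Q_p$. Conversely, a fixed point lies on every twist. The density statements follow from Chebotarev's theorem.
\end{proof}

\subsection{Denominators on an elliptic curve}
Let $k$ be a number field and let $E:y^2=x^3+a_4x+a_6$ be an elliptic curve with $a_4,a_6\in\OO_k$. Fix an odd prime $\ell$ such that
\begin{equation}\label{TRANS}
\text{the Galois image on $T_\ell E$ contains $-1$ and is transitive on $T_\ell E\setminus\ell T_\ell E$.}
\end{equation}
Such primes exist by \cite[\S\S4.4, 4.5]{Serre}. Without complex multiplication, the image is $GL_2(\Z_\ell)$ for all large $\ell$. With complex multiplication by $\OO$, it contains $(\OO\otimes\Z_\ell)^\times$ for all large $\ell$, and we take $\ell$ inert.

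Let $S$ be any finite set of places of $\Q$ containing $\infty$, $2$, $\ell$, the primes ramified in $k$, and the primes dividing the norm of $4a_4^3+27a_6^2$. In this subsection, implied constants depend only on $E$, $k$, $\ell$ and $S$.

For a finite extension $L/k$, a point $R\in E(L)\setminus\{O\}$ and a prime $w$ of $L$, put $e_w(R)=\max(0,-\frac12\ord_w x(R))\in\Z$. Define
\[\fD_L(R)=\prod_{w\text{ not above }S}w^{e_w(R)}.\]
For $R\in E(k)$, let $\fd_k(R)$ be the squarefree part of $\fD_k(R)$, that is, the product of the primes of odd exponent.

We use three standard facts at primes $w$ not above $S$ (see \cite[Ch.~IV, VII]{Sil1} and \cite[Thm.~VI.4.1, Ex.~6.3]{Sil2}). First, reduction is injective on $E[\ell^\infty]$. Second, $e_w(\ell R)=e_w(R)$ if $R$ reduces to $O$. Third, if $A$, $B$ and $A\pm B$ are nonzero, then
\begin{equation}\label{PARA}
e_w(A+B)+e_w(A-B)=2e_w(A)+2e_w(B)+\ord_w(x(B)-x(A)).
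\end{equation}

\begin{thm}\label{DEN}
The set of ideals $\{\fd_k(R): R\in E(k),\ R\neq O\}$ is sparse.
\end{thm}

Let $Q\in E(k)$ have infinite order. If $Q\notin\ell E(k)$, call $\fd_k(Q)$ an \emph{atom of type I}. For any such $Q$, divisible by $\ell$ or not, call the squarefree part of $\fD_k(\ell Q)/\fD_k(Q)$ an \emph{atom of type II}. This quotient is the product of $\fp^{e_\fp(\ell Q)}$ over the primes $\fp$, not above $S$, modulo which $Q$ has order exactly $\ell$. We first show that the atoms form a sparse set.

Let $m=\ell^b$ with $b\ge1$, and put $M=\ell m$. Fix representatives of $E(k)/mE(k)$. Write $Q=Q_0+mP$ with $Q_0$ a representative and $P\in E(k)$. According to the type, put
\[\cZ=\{Z\in E(\overline k): mZ+Q_0=O\}\quad\text{or}\quad \cZ=\{Z\in E(\overline k): mZ+Q_0\text{ has order }\ell\}.\]
Fix $Z\in\cZ$, depending only on $Q_0$ and the type. Put $L=k(Z)$ and $D=[L:\Q]$. The extension $L/\Q$ is unramified outside $S$.

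\begin{lemma}\label{ORBIT}
The set $\cZ$ is a single Galois orbit over $k$, so $m^2\le D\ll m^2$. The atom defined by $Q$ is the norm from $L$ to $k$ of the squarefree part of $\fD_L(P-Z)$.
\end{lemma}

\begin{proof}
The union of the two sets displayed above is a torsor under $E[M]$, on which Galois acts through a group $G$ of affine maps. Choose $h\in G$ with linear part $-1$. It is an involution preserving the first set, which has odd cardinality, so it fixes a point $Z_0$ of that set. Take $Z_0$ as origin. The two sets become $E[m]$ and $E[M]\setminus E[m]$.

If $\sigma\in G$ has translation part $v$, then $\sigma h\sigma^{-1}h$ is translation by $2v$. Since $M$ is odd, $G$ contains both the translation part and the linear part of each of its elements. By \eqref{TRANS}, $G$ is transitive on $E[M]\setminus E[m]$, which settles type II. Also by \eqref{TRANS}, the translations in $G$ form a group $E[\ell^i]$ with $i\le b$. If $i<b$, then $\ell^{b-1}Z_0\in E(k)$ and so $Q_0\in\ell E(k)$. In type I this is excluded, so $G$ is transitive on $E[m]$.

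Now let $\fp$ be a prime of $k$ not above $S$. The points of $\cZ$ have distinct reductions, so at most one $Z'\in\cZ$ has the same reduction as $P$. Such a $Z'$ is $k_\fp$-rational. It exists precisely when the reduction of $Q$ is $O$ (type I) or has order $\ell$ (type II). So at most one prime $w$ above $\fp$ divides $\fD_L(P-Z)$, and it has relative degree one. Its exponent $e_\fp(P-Z')$ equals $e_\fp(m(P-Z'))=e_\fp(Q)$ in type I, and $e_\fp(M(P-Z'))=e_\fp(\ell Q)$ in type II.
\end{proof}

Let $U=\OO_L^\times/\OO_L^{\times2}$, so that $\#U\ge2^{D/2}$ by the unit theorem. The \emph{signature} of an ideal $\fa$ of $L$ prime to $S$ is the character $u\mapsto\leg{u}{\fa}$ of $U$ given by the quadratic residue symbol. It depends only on the squarefree part of $\fa$.

\begin{lemma}\label{FEW}
As $P$ ranges over $E(k)$, the signature of $\fD_L(P-Z)$ takes at most $e^{O(m)}$ values.
\end{lemma}

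\begin{proof}
Let $v$ be a finite place of $k$ above $S$. By the theory of the formal group, we can choose $\rho_v$ so large that
\[N_v=\{O\}\cup\{A\in E(\overline{k}_v): v(x(A))\le-\rho_v\}\]
is a torsion-free group. We can then choose an open subgroup $\Gamma_v\subset E(k_v)$ whose nonzero elements $B$ satisfy $x(B)\in k_v^{\times2}$ and $v(x(B))<-\rho_v-v(4)$. For such $B$ and any $A\notin N_v$, the element $x(B)-x(A)=x(B)(1-x(A)/x(B))$ is a square in $k_v(A)$.

Let $\Gamma$ be the group of points of $E(k)$ lying in every $\Gamma_v$. Then $2\Gamma$ has finite index in $E(k)$, independent of $m$. So it suffices to treat the points $P=P_0+2B$ with $P_0$ fixed and $O\ne B\in\Gamma$.

Put $A=P_0+B-Z$ and $\xi=x(B)-x(A)$. The points $A$, $A+B=P-Z$ and $A-B=P_0-Z$ are nonzero, because $Z\notin E(k)$. By \eqref{PARA} and Hilbert reciprocity, the product of the signatures of $\fD_L(P-Z)$ and $\fD_L(P_0-Z)$ is
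\[u\longmapsto\prod_{w\text{ above }S}(u,\xi)_w .\]
It remains to count the possibilities for $\xi$ modulo local squares at these places.

The conjugates of $A$ over $k$ differ by torsion points, so at most one of them lies in $N_v$. Hence $\xi$ is a nonsquare at no more than one place $w$ above a given finite $v$, and $L_w=k_v$ for that place. This gives $O(D)$ possibilities for each $v$. Above a real place of $k$ there are at most $\#E(\R)[M]\le 2M$ real places of $L$, which gives at most $2^{2M}$ possibilities.
\end{proof}

\begin{lemma}\label{COUNT}
Let $0<\eta\le1$. The number of ideals of $L$ prime to $S$, of norm at most $X$ and of given signature, is at most
\[2^{-D/2}X^{1+\eta}e^{O(\eta^{-1}m\log m)}+X^{1/2}e^{O(D\log D)}.\]
\end{lemma}

\begin{proof}
By orthogonality the number is at most
\[\frac{e}{\#U}\sum_{u\in U}|T_u|,\qquad T_u=\sum_{\fa\text{ prime to }S}\leg{u}{\fa}e^{-N\fa/X}.\]

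Since $e^{-t}\le t^{-1-\eta}$, we have $T_1\le X^{1+\eta}\zeta_L^S(1+\eta)$, where the superscript removes the Euler factors above $S$. Now
\[\log\zeta_L^S(s)=\sum_{\fp}\sum_{f\ge1}\frac{n(\fp,f)}{f\,N\fp^{fs}}.\]
Here $\fp$ runs over the primes of $k$ not above $S$, and $n(\fp,f)$ counts the points of the reduction of $\cZ$ over the field of $q=N\fp^f$ elements. By the Weil pairing, $n(\fp,f)\le\#E(\F_q)[M]\le M\gcd(M,q-1)$. Each $q$ comes from at most $[k:\Q]$ pairs $(\fp,f)$. Hence
\[\log\zeta_L^S(1+\eta)\ll M\sum_{a\mid M}a\sum_{j\ge1}(aj)^{-1-\eta}\ll\eta^{-1}m\log m .\]

For $u\ne1$, the character $\chi$ of $L(\sqrt u)/L$ is nontrivial, and the finite part of its conductor divides $4$. So $L(s,\chi)$ is entire. On $\operatorname{Re}s=\frac12$, Rademacher's convexity bound \cite[Thm.~5]{Rademacher} gives
\[|L(s,\chi)|\le\bigl(|d_L|\,4^D\,|1+s|^D\bigr)^{1/2}\zeta(3/2)^D .\]
Removing the Euler factors above $S$ costs a factor of at most $2^{D\#S}$. Since $L$ is unramified outside $S$, Hensel's bound on the different gives $\log|d_L|\ll D\log D$. Therefore
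\[|T_u|=\Bigl|\frac1{2\pi i}\int_{\operatorname{Re}s=1/2}L^S(s,\chi)\Gamma(s)X^s\,ds\Bigr|\le X^{1/2}e^{O(D\log D)}.\qedhere\]
\end{proof}

\begin{lemma}\label{RANKIN}
Given finitely many sparse sets of ideals, there are $c,c'>0$ with the following property. For $X\ge16$ and $j\ge1$, the number of $j$-tuples of their members whose norms have product at most $X$ is at most $X^{1-c/\log\log X}(c'\log X)^j$.
\end{lemma}

\begin{proof}
Put $\sigma=1-c/\log\log X$ with $c$ small. For $1\le t\le X$, the number of members of norm at most $t$ is $O(t^\sigma)$. By partial summation, $\sum_{N\fa\le X}N\fa^{-\sigma}\le c'\log X$. The number of tuples is at most $X^\sigma$ times the $j$th power of this sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DEN}]
Let $X$ be large, and let $m$ be the largest power of $\ell$ with $m^2\le c_1\log X/\log\log X$. Choose the constant $c_1$ so small that the second term in Lemma \ref{COUNT} is at most $X^{3/4}$. With $\eta=m^{-1/2}$, the first term is at most $2^{-m^2/2}Xe^{O(m^{3/2}\log m)}$. There are $m^{O(1)}$ choices of $Q_0$ and the type. By Lemmas \ref{ORBIT}, \ref{FEW} and \ref{COUNT}, the number of atoms of norm at most $X$ is at most
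\[e^{O(m)}\bigl(2^{-m^2/2}Xe^{O(m^{3/2}\log m)}+X^{3/4}\bigr).\]
Since $m^2\gg\log X/\log\log X$, the set of atoms is sparse.

We may ignore the finitely many torsion points $R$. Write $R=\ell^aQ$ with $Q\notin\ell E(k)$. Then
\[\fD_k(R)=\fD_k(Q)\prod_{i=1}^a\fD_k(\ell^iQ)/\fD_k(\ell^{i-1}Q).\]
Counting from $i=0$, the $i$th factor is supported on primes modulo which $Q$ has order $\ell^i$. So the factors are pairwise coprime, and $\fd_k(R)=\fa_0\cdots\fa_a$ is a product of atoms. If $\fp\mid\fa_i$, then $\ell^i\le\#E(\F_\fp)\le3N\fp$. Thus if $N\fd_k(R)\le X$, only $O(\sqrt{\log X})$ of the $\fa_i$ are nontrivial. Lemma \ref{RANKIN} finishes the proof, since $\sqrt{\log X}\log\log X=o(\log X/\log\log X)$.
\end{proof}

\begin{cor}\label{VALUES}
Let $E_{/\Q}$ be an elliptic curve and let $f\in\Q(E)^\times$. The set of squarefree $d$ such that $f(P)\in d\,\Q^{\times2}$ for some $P\in E(\Q)$ is sparse.
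\end{cor}

\begin{proof}
Let $B_1,\dots,B_j$ represent the Galois orbits of zeros and poles of $f$, with multiplicities $n_i$, and put $k_i=\Q(B_i)$. Take $S$ as above for all the $k_i$ at once. Enlarge it so that the divisor of $f$ over $\Z[1/S]$ is horizontal and its geometric points have distinct reductions. For $p\notin S$ we then have
\[\ord_pf(P)=\sum_in_i\ord_pN\fD_{k_i}(P-B_i).\]
At most one prime above $p$ of one $k_i$ contributes, and it has degree one. So the part of $|d|$ prime to $S$ is $\prod_{n_i\text{ odd}}N\fd_{k_i}(P-B_i)$. Apply Theorem \ref{DEN} and Lemma \ref{RANKIN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ELL}]
A rational point of $Y=C/\iota$ which is not a branch point lifts to exactly one twist $C_d$. So we may assume that $Y(\Q)$ is infinite, and then $Y$ is an elliptic curve by Faltings' theorem. Write $\Q(C)=\Q(Y)(\sqrt f)$. A point $P\in Y(\Q)$ outside the divisor of $f$ lifts to $C_d$ exactly when $f(P)\in d\,\Q^{\times2}$. Apply Corollary \ref{VALUES}. For the last assertion, note that $C$ and $C_d$ have the same rational fixed points.
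\end{proof}

\subsection{Hyperelliptic curves}\label{HYPSEC}
We now assume the hypotheses of Theorem \ref{HYP}, and reset notation. Put $n=2g+2$. By (i), $F$ has no linear factor, so $a=F(1,0)\ne0$. Let $L$ be the \'etale algebra $\Q[\theta]/(F(\theta,1))$, so that $F(x,z)=aN(x-\theta z)$. Choose $S$ as in Lemma \ref{LOCAL}, containing $2$, $5$ and the primes dividing $a\operatorname{disc}F$. Enlarge it so that every ideal of $\OO_L[1/S]$ is principal.

Let $p\notin S$. A rational point of $C_p$ gives coprime integers $x,z$ with $F(x,z)\in p\,\Q^{\times2}$. Put $\alpha=x-\theta z$. Above any prime outside $S$, at most one prime of $L$ divides $\alpha$, and it has degree one. So outside $S$ the valuation of $\alpha$ is odd at exactly one prime $\fp$, and $N\fp=p$.

We say that the point is \emph{attached} to the field factor $L_1$ of $L$ to which $\fp$ belongs. Given a field factor $L_1$, write $L=L_1\times L_2$, and correspondingly $F=F_1F_2$ and $n=n_1+n_2$. Here $n_2$ may be $0$, but it is not $1$.

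\begin{lemma}\label{COFACTOR}
If $n_2\ge4$, the set of $p$ such that $C_p$ has a rational point attached to $L_1$ is sparse.
\end{lemma}

\begin{proof}
We have $\delta F_2(x,z)=w^2$ for one of finitely many integers $\delta$. For a separable form of degree at least $5$, such an equation has only finitely many solutions with $x,z$ coprime \cite[Thm.~1]{DG}. If $n_2=4$, it defines a curve of genus one, and we apply Corollary \ref{VALUES} to the function $F(x/z,1)$ on that curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HYP}(a)]
Every factor $L_1$ has $n_2\ge4$.
\end{proof}

To handle $n_2\le3$ we need a local estimate. Put $c_1=12$, and $c_r=56r-72$ for $r\ge2$.

\begin{lemma}\label{TREE}
Suppose that $A=L\otimes\Q_2$ is a product of $r$ fields. The elements $x-\theta z$, for $(x,z)\in\Q_2^2$ with $F(x,z)\ne0$, lie in at most $c_r$ classes of $A^\times/A^{\times2}\Q_2^\times$.
\end{lemma}

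\begin{proof}
Normalize $v(2)=1$. In any finite extension of $\Q_2$, the element $1+t$ is a square if $v(t)>2$.

View the Bruhat--Tits tree $T$ of $PGL_2(\Q_2)$ inside the Berkovich projective line over $\mathbb C_2$. It is trivalent, its edges have length $1$, and its ends are the points of $\PP^1(\Q_2)$. Each root of $F$ retracts to a point of $T$, or is an end of $T$, and roots conjugate over $\Q_2$ give the same point. Let $H\subset T$ be the convex hull of these (at most $r$) points and ends. Call them, together with the branch points of $H$, the \emph{nodes}. The number $\nu$ of nodes is $1$ if $r=1$ and at most $2r-2$ otherwise. The nodes cut $H$ into $\nu-1$ open segments.

Call a component of $T\setminus H$ an \emph{exit}. Every point of $\PP^1(\Q_2)$ which is not a root is an end of an exit.

\emph{Each exit gives at most $4$ classes.} Two steps beyond the first vertex of the exit there are four vertices, each at distance more than $2$ from $H$. Let $x\neq x'$ be ends beyond the same one of them, and let $y$ be an end outside the exit. For any root $\theta_j$, the geodesics $(x,x')$ and $(\theta_j,y)$ are more than $2$ apart. This says that the cross-ratio
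\[\frac{x-\theta_j}{x'-\theta_j}\cdot\frac{x'-y}{x-y}\]
equals $1+t$ with $v(t)>2$. The second factor lies in $\Q_2^\times$ and does not depend on $j$. So $x$ and $x'$ give the same class.

\emph{The exits along one segment give at most $24$ classes.} There is one exit at each vertex of $T$ in the segment. At most four of these vertices are within distance $2$ of an endpoint, and they give at most $16$ classes. For the others, choose coordinates $(x_1:z_1)$ in which the segment lies on the geodesic $(0,\infty)$, and write $x-\theta z=\beta x_1+\beta'z_1$ with $\beta,\beta'\in A$. The segment contains no node. So in each factor of $A$ the valuations of the two terms differ by more than $2$, and which is smaller does not depend on the point. The class therefore depends only on $x_1/z_1$ modulo squares. This gives at most $8$ more classes.

A node of valence $e$ in $H$ carries at most $3-e$ exits. So the nodes carry at most $3\nu-2(\nu-1)=\nu+2$ exits in all. The number of classes is at most $4(\nu+2)+24(\nu-1)=28\nu-16\le c_r$.
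\end{proof}

For $v\in S$, let $W_v$ be $(L\otimes\Q_v)^\times$ modulo squares. The product of the Hilbert symbols of the factors is a perfect symmetric pairing $\langle\ ,\ \rangle_v$ on $W_v$. It satisfies $\langle\lambda,\beta\rangle_v=(\lambda,N\beta)_v$ for $\lambda\in\Q_v^\times$. Give $W=\prod_{v\in S}W_v$ the product pairing, and let $U$ be $\OO_L[1/S]^\times$ modulo squares. Then
\begin{equation}\label{LAG}
U\hookrightarrow W\qquad\text{and}\qquad U^\perp=U.
\end{equation}
Indeed, injectivity follows from class field theory, since the $S$-class group is trivial. The group $U$ is isotropic by Hilbert reciprocity, and $(\#U)^2=\#W$ by the $S$-unit theorem.

Let $r_i$ be the number of field factors of $L_i\otimes\Q_2$, and let $r=r_1+r_2$. Put $K_0=L_1\cap\Q_S$ and $t=[K_0:\Q]$, a power of $2$.

\begin{prop}\label{DENSITY}
For each $\gamma$, the primes $p\in\cP_\gamma$ such that $C_p$ has a rational point attached to $L_1$ have relative upper density in $\cP_\gamma$ at most
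\[\rho=\min(t,r_1)\,c_r\,2^{3+\lfloor n_2/2\rfloor-r_1-n/2}.\]
\end{prop}

\begin{proof}
\emph{Step 1: the places other than $2$.} For $v\in S\setminus\{2\}$, let $J_v\subset W_v$ be the set of classes of $x-\theta z$ with $x,z\in\Q_v$ and $F(x,z)\in p\,\Q_v^{\times2}$. It depends only on $\gamma$. Let $\Lambda_v$ be generated by $\Q_v^\times$ and the products of two elements of $J_v$. We claim that $\Lambda_v$ is isotropic.

Its elements have square norm, so they are orthogonal to $\Q_v^\times$. By scaling and continuity we need only consider elements $\alpha=x-\theta$ and $\alpha'=x'-\theta$ of $J_v$. If $\lambda=x-x'\ne0$, then $\alpha/\lambda$ and $-\alpha'/\lambda$ have sum $1$, so they pair trivially. Expanding gives
\[\langle\alpha,\alpha'\rangle_v=(N\alpha,-\lambda)_v\,(N\alpha',\lambda)_v=(ap,-1)_v .\]
If $x=x'$ we get the same value, since $\langle\alpha,\alpha\rangle_v=\langle\alpha,-1\rangle_v$. As this value is constant, the claim follows.

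\emph{Step 2: a supply of characters.} The space $W_2$ has dimension $n+2r$ over $\F_2$, so $\prod_{v\ne2}W_v$ has even dimension. A symmetric form over $\F_2$ in dimension at least $2$ has a nonzero isotropic vector. So we can enlarge $\prod_{v\ne2}\Lambda_v$ to a subspace $\Lambda$ of $\prod_{v\ne2}W_v$ with $\Lambda^\perp=\Lambda$.

Put $\cU=U\cap(\Lambda\times W_2)$, and let $V$ be its image in $W_2$. Then $V$ is isotropic, because $U$ and $\Lambda$ are. If $w\in V^\perp$, then $(1,w)$ lies in $\cU^\perp$, which equals $U\cdot(\Lambda\times1)$ by \eqref{LAG}. Hence $w\in V$. Thus $V=V^\perp$ and $\#V=2^{n/2+r}$.

The group $\Q_2^\times/\Q_2^{\times2}$ is generated by the rational $S$-units $-1$, $2$ and $5$, which lie in $\cU$. So $V$ is orthogonal to $\Q_2^\times$.

\emph{Step 3: reciprocity.} Consider a rational point attached to $L_1$, with its $\alpha$ and $\fp$. For $u=(u_1,u_2)\in\cU$, Hilbert reciprocity gives
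\[\leg{u_1}{\fp}=\langle u,\alpha\rangle_2\prod_{v\in S\setminus\{2\}}\langle u,\alpha\rangle_v .\]
The last product is the same for all such points and all $p\in\cP_\gamma$, because $\Lambda$ is isotropic. By Lemma \ref{TREE}, there are therefore at most $c_r$ possibilities for the character $u\mapsto\leg{u_1}{\fp}$. So there are at most $c_r$ possibilities for the Frobenius of $\fp$ in the abelian extension $L_1\Q_S(\sqrt{u_1}:u\in\cU)$ of $L_1$.

That extension has degree $[\Q_S:\Q]\,[\cU:\cU_0]/t$, where
\[\cU_0=\{u\in\cU: u_1\in\Z[1/S]^\times L_1^{\times2}\}.\]
By Chebotarev's theorem, the relative upper density in question is at most $tc_r/[\cU:\cU_0]$.

\emph{Step 4: the index.} Write $W_2=W'\times W''$ according to $L=L_1\times L_2$, and let $V_0\subset V$ be the image of $\cU_0$. Let $t'$ be the order of the kernel of $\Q_2^\times/\Q_2^{\times2}\to W'$. The projection of $V_0$ to $W'$ has order at most $8/t'$. Its kernel is an isotropic subspace of $W''$, so has dimension at most $\lfloor n_2/2\rfloor+r_2$. Hence
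\[[\cU:\cU_0]\ge\#V/\#V_0\ge t'\,2^{n/2+r_1-\lfloor n_2/2\rfloor-3}.\]
Finally, the multiquadratic field $K_0$ has at most $r_1$ places above $2$, each of local degree at most $t'$. So $t/t'\le\min(t,r_1)$.
\end{proof}

We compare this with the density of $\LL$. Suppose that $C_p(\Q_v)\neq\emptyset$ for $v\in S$ and $p\in\cP_\gamma$, and that $\gamma$ is trivial on $K_0$. (If either condition fails, no $p\in\cP_\gamma$ has a rational point attached to $L_1$.) By Chebotarev's theorem, a prime of $\cP_\gamma$ lies under $t$ degree one primes of $L_1$ on average. It lies under at most $n_1$ of them. So by Lemma \ref{LOCAL},
\begin{equation}\label{ELS}
\LL\cap\cP_\gamma\text{ has relative density at least $t/n_1$ in }\cP_\gamma .
\end{equation}

\begin{proof}[Proof of Theorem \ref{HYP}(b)]
The bound is trivial for $g=2$. For $g\ge3$ at most one factor $L_1$ has $n_2\le3$, and by Lemma \ref{COFACTOR} no other factor matters. For this factor $r\le r_1+3$, so
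\[c_r2^{-r_1}\le(56r_1+96)2^{-r_1}\le76 .\]
Therefore $\rho\le1216\,t\,2^{-n/2}$. By \eqref{ELS}, the relative upper density of $\mathcal R$ in $\LL$ is at most $1216\,n\,2^{-n/2}=1216(g+1)2^{-g}$.
\end{proof}

\subsection{Proofs of Theorems \ref{MAIN}, \ref{MOD} and \ref{TWIST}}

\begin{proof}[Proof of Theorem \ref{MAIN}]
The set $\LL\cap\cP_1$ has positive density and consists of primes $p\equiv1\pmod 8$. If $C/\iota$ has positive genus, apply Theorem \ref{ELL}.

Otherwise we are in the situation of \S\ref{HYPSEC} with $n\ge24$. At most one factor $L_1$ has $n_2\le3$. By Lemma \ref{COFACTOR}, it suffices to show that for this factor $\rho$ is less than the relative density $\delta$ of $\LL\cap\cP_1$ in $\cP_1$. If $n_2\in\{2,3\}$, then $L_2$ is a field, and \eqref{ELS} applied to $L_2$ gives $\delta\ge1/n_2$.

If $n_2=0$, we use $c_r2^{-r}\le12$ to get $\rho\le96\,t\,2^{-n/2}<t/n\le\delta$.

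If $n_2=2$, we use $r_1c_{r_1+2}2^{-r_1}\le78$ to get $\rho\le1248\cdot2^{-12}<1/2\le\delta$.

If $n_2=3$, then $n_1$ is odd and so $t=1$. We get $\rho\le1216\cdot2^{-12}<1/3\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MOD}]
The cusps give (iii). Let $H_\Delta$ be the class polynomial of discriminant $\Delta$, which is irreducible of degree $h(\Delta)$. As a Galois set, the fixed locus of $w_N$ consists of the roots of $H_{-4N}$, together with those of $H_{-N}$ if $N\equiv3\pmod4$ \cite{Ogg}. So (ii) holds. As $N>21$, (i) fails exactly for $N=43,67,163$, and then every twist has a rational point.

Assume (i). If $X_0(N)/w_N$ has positive genus, Theorem \ref{MAIN} applies. By Ogg's list of hyperelliptic modular curves \cite{Ogg}, this leaves $N=35,39,47,59,71$.

For $N=39,47,71$, the genus is $3,4,6$, and $F$ has two irreducible factors of equal degree $4,5,7$ respectively. So Theorem \ref{HYP}(a) applies.

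For $N=35,59$, the factors have degrees $(2,6)$ and $(3,9)$. The ring class field $K'$ of discriminant $-4N$ is a cubic extension of the Hilbert class field $K$ of $\Q(\sqrt{-N})$. So a positive density of primes $p$ split completely in $K\Q_S$ but not in $K'$. These primes lie in $\LL\cap\cP_1$, and $H_{-4N}$ has no root in $\Q_p$. A rational point of $C_p$ must then be attached to the smaller factor, and Lemma \ref{COFACTOR} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TWIST}]
If $C/\iota$ has positive genus, take $d_0=1$. Otherwise use the notation of \S\ref{HYPSEC}. Let $K\supset\Q_S$ be a Galois number field containing the roots of $F$, the square roots of their differences, and the square roots of all conjugates of the elements of $U$. For a prime $\fq$ of $\OO_L[1/S]$, let $\pi_\fq$ be a generator which equals $1$ in the other factors of $L$.

Suppose $\fq$ lies above a prime which splits completely in $K$. By reciprocity $\pi_\fq$ is orthogonal to $U$ in $W$, so by \eqref{LAG} we may choose it to be trivial in $W$. Then $\leg{\pi_\fq}{\fp}=\leg{\pi_\fp}{\fq}$ for every prime $\fp\ne\fq$ outside $S$.

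Choose distinct primes $q_1,\dots,q_s\notin S$ in turn, so that $q_j$ splits completely in the Galois closure of $K(\sqrt{\pi_\fq}:\fq\mid q_1\cdots q_{j-1})$. Then $\leg{\pi_\fq}{\fq'}=1$ whenever $\fq$ and $\fq'$ lie above different $q_j$. Put $d_0=q_1\cdots q_s$. As in Lemma \ref{LOCAL}, $C_{d_0}$ has points everywhere locally, and so does $C_{d_0p}$ for all large $p$ split completely in $K$. The density of these $p$ does not depend on $s$. So it suffices to show that the upper density of the $p$ with $C_{d_0p}(\Q)\ne\emptyset$ tends to $0$ as $s\to\infty$.

By Lemma \ref{COFACTOR}, applied to $d_0F$, we need only consider points attached to a factor $L_1$ with $n_2\le3$. For such a point we have, modulo squares,
\[x-\theta z=u\,\pi_\fp\,\pi_{\fq_1}\cdots\pi_{\fq_s},\qquad u\in U,\quad\fq_j\mid q_j.\]
Let $\fq\ne\fq_j$ lie above $q_j$. Modulo $\fq$, the element $x-\theta z$ is $z$ times a difference of two roots, and this difference is a nonzero square. Hence
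\begin{equation}\label{RES}
\leg{\pi_\fq}{\fp}\leg{\pi_\fq}{\fq_j}=\leg{z}{q_j}.
\end{equation}
Let $\mathbf e_j\in\{\pm1\}^{n_1}$ be the vector of the symbols $\leg{\pi_\fq}{\fp}$, for $\fq$ a prime of $L_1$ above $q_j$. We claim that \eqref{RES} confines $\mathbf e_j$ to a proper subset of $\{\pm1\}^{n_1}$ which does not depend on $p$.

If $n_2=0$, each choice of $\fq_j$ allows $4$ vectors, and $4n<2^n$.

Now let $n_2\in\{2,3\}$. If $\fq_j$ belongs to $L_2$, then $\mathbf e_j$ is constant. If $\fq_j$ belongs to $L_1$, taking $\fq$ in $L_2$ shows that $\leg{z}{q_j}=1$, so this choice of $\fq_j$ allows $2$ vectors. In all there are at most $2n_1+2$ vectors, which proves the claim for $n_1\ge4$. For $n_1=3$, all eight vectors could occur only if, for each of the three choices of $\fq_j$ in $L_1$, the two symbols $\leg{\pi_\fq}{\fq_j}$ differed. These symbols are symmetric, so this would give three pairwise distinct signs. The claim follows.

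The $n_1s$ elements $\pi_\fq$ of $L_1$ are independent modulo squares. By Chebotarev's theorem, the primes $\fp$ satisfying all $s$ constraints have density at most $(1-2^{-n})^s$, which tends to $0$.
\end{proof}

\section{Complements}

\subsection{Shimura curves}
The main theorem of \cite{CS} concerns the twists of the Shimura curve $X^D$ by $w_D$. It omits the seventeen discriminants $D$ for which $X^D/w_D$ is an elliptic curve, because all of these quotients have positive rank. Hypotheses (i) and (ii) hold for $(X^D,w_D)$ by \cite{CS}. For these seventeen $D$, a rational point of the quotient lifts to some twist $C$, which then satisfies (iii). By Theorem \ref{MAIN}, $C_p$ violates the Hasse principle for a set of primes $p$ of positive lower density. So the theorem of \cite{CS} holds whenever $X^D/w_D$ has positive genus.

\subsection{Quadratic points}
Over $\Q$, and for non-hyperelliptic curves, we can sharpen the main theorem of \cite{BT}. The reduction to elliptic curves below is the one used in \cite[\S2.2]{BT}.

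\begin{cor}
Let $C_{/\Q}$ be a curve of genus at least $3$ which is not hyperelliptic over $\overline\Q$. The set of squarefree $d$ with $C(\Q(\sqrt d))\ne C(\Q)$ is sparse. In particular, $C(\Q(\sqrt p))=C(\Q)$ for a set of primes $p$ of density one.
\end{cor}

\begin{proof}
We may assume that the symmetric square $C^{(2)}$ has a rational point. It then embeds in the Jacobian, and its image is not a translate of an abelian subvariety. By \cite{Faltings}, all but finitely many of its rational points lie on finitely many elliptic curves $E_{/\Q}$. Over a dense open subset of each $E$, the double cover $C\times C\to C^{(2)}$ is obtained by adjoining $\sqrt f$ for some $f\in\Q(E)^\times$. Apply Corollary \ref{VALUES}.
\end{proof}

\subsection{What remains}
One expects that under (i) the curve $C_p$ has no rational point for almost all $p$, as soon as $g\ge2$. For hyperelliptic involutions with $g\ge3$ this follows from the $abc$ conjecture \cite{Granville}. We have proved it only in the cases of Theorems \ref{ELL} and \ref{HYP}(a). The levels $N=23,26,29,31,41$ are among the cases of Remark 1.1, and we have said nothing about curves $C$ of genus one.

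Proposition \ref{DENSITY} does not use the quadratic residue conditions at $p$ itself. These involve the symbols $\leg{\pi_\fp}{\fp'}$ for primes $\fp,\fp'$ above the same $p$, which are products of spins in the sense of \cite{FIMR}. Their joint distribution is the natural tool to try in genus $2$ to $10$. In Theorem \ref{TWIST}, the primes dividing $d_0$ serve as a substitute for it.

\end{document}
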